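\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Compressed Gorenstein algebras and the cactus rank\\ of a general form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
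\maketitle

\begin{abstract}
Compressed Gorenstein local algebras have maximal length for their embedding dimension $n$ and socle degree $s$. Elias and Rossi studied their isomorphism classes, and Bernardi and Ranestad proved that their length bounds the cactus rank of every form of degree $s$ in $n+1$ variables. We prove that this bound is exact in every odd degree $s=2k+1$ when $n$ is large. A general form then has cactus rank $2\binom{n+k}{k}$, all its shortest apolar schemes are compressed, and there is exactly one of them at each point of $\mathbb P^n$. In the same range we determine the dimension of the Gorenstein locus of the Hilbert scheme of $2\binom{n+k}{k}$ points, and show that the compressed algebras form its only component of maximal dimension. For cubics we find the generic cactus rank in every number of variables, which answers a question of Bernardi and Ranestad: it is $2n+2$ for $n\ge 8$, and it equals the generic Waring rank for $n\le 7$. In even socle degree the compressed algebras never form a component.
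\end{abstract}

\section{Compressed algebras and apolar schemes}

Let $K$ be an algebraically closed field of characteristic zero and let $\M$ be the maximal ideal of $R=K[[x_1,\dots,x_n]]$. The ring $R$ acts on $P=K[y_1,\dots,y_n]$ by differentiation. We regard $F\in P$ as the linear functional $F(f)=(f\circ F)(0)$ on $R$. By Macaulay's duality, the Artin Gorenstein quotients of $R$ are the algebras
$$
A_F=R/\Ann(F),\qquad 0\ne F\in P,
$$
and the ideal determines $F$ up to the action of a unit. The socle degree of $A_F$ is $\deg F$. Its length $e(F)$ is the dimension of the space $R\circ F$ of all derivatives of $F$. In particular $\deg F<e(F)$.

If $\deg F\le s$, the derivatives of $F$ of order greater than $\lfloor (s-1)/2\rfloor$ have degree at most $\lfloor s/2\rfloor$. Hence
\begin{equation}\label{length}
e(F)\le e(n,s):=\binom{n+\lfloor s/2\rfloor}{n}+\binom{n+\lfloor (s-1)/2\rfloor}{n}.
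\end{equation}

\begin{definition}
The polynomial $F$ and the algebra $A_F$ are compressed of socle degree $s$ if $\deg F=s$ and $e(F)=e(n,s)$.
\end{definition}

A general polynomial of degree $s$ is compressed, by Iarrobino \cite{Iar84} and Fr\"oberg and Laksov \cite{FL84}. Elias and Rossi proved that a compressed Gorenstein algebra with $s\le4$ is isomorphic to its associated graded ring, and that this can fail for $s=5$ (see \cite{ER12}, \cite{ER15}, and \cite{Jel17} for later work).

One reason for studying these algebras is that they move in large families. Iarrobino \cite{Iar84} used this to show that they are usually not smoothable. Iarrobino and Kanev conjectured that for odd $s$, apart from some small cases, they form a generically smooth component of the Hilbert scheme \cite[Conjecture 6.30]{IK99}, and Szafarczyk proved this for $s=3$ \cite{Sza23}. These are statements about a neighbourhood of a compressed algebra. We shall compare the compressed family with all other families of Gorenstein schemes of the same or smaller length. Such a comparison is needed to compute the following invariant, which is called the scheme length in \cite{IK99} and underlies the cactus varieties of \cite{BB14}.

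\begin{definition}
Let $G\in K[y_0,\dots,y_n]$ be a form of degree $s$. A finite scheme $\Gamma\subset\mathbb P^n$ is apolar to $G$ if every form of degree $s$ in the ideal of $\Gamma$ annihilates $G$. The cactus rank $\crk(G)$ is the least length of a scheme apolar to $G$.
\end{definition}

If only reduced schemes are allowed, one obtains the Waring rank. Its value on a general form is given by the theorem of Alexander and Hirschowitz \cite{AH95}: for $s\ge3$ it is $\lceil\binom{n+s}{s}/(n+1)\rceil$, with four exceptions.

For $z\in\mathbb P^n$ we use the first standard affine chart containing $z$, and we call its coordinates $x_1,\dots,x_n$. After dehomogenization, a form $G$ of degree $s$ is the same thing as a linear functional on $K[x_1,\dots,x_n]_{\le s}$. For $F\in P$, let $[z,F]$ be the form given by the functional
$$
f\longmapsto F\big(f(x+z)\big),
$$
and let $\Gamma(z,F)$ be the translate of $\Spec A_F$ to $z$. Then $\Gamma(z,F)$ is apolar to $[z,F]$. For given $z$ and $G$ there is exactly one $F\in P_{\le s}$ with $G=[z,F]$. We denote the corresponding scheme by $\Gamma_z(G)$. By (\ref{length}),
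\begin{equation}\label{upper}
\crk(G)\le e(n,s).
\end{equation}

The bound (\ref{upper}) is due to Bernardi and Ranestad \cite{BR13}. For large $n$ it is far below the generic Waring rank. They asked whether a general cubic has cactus rank $e(n,3)=2n+2$ when $n\ge8$, and the same question arises in every degree. Lower bounds come from catalecticants, which give $e(n,s)/2$ for odd $s$, and from the other flattenings of \cite{LO13}; see \cite{Gal17}. To our knowledge, the generic cactus rank has not been determined in the literature in any case where it differs from the generic Waring rank.

The difficulty is that a shortest apolar scheme may have several points, and its local rings may have socle degree much larger than $s$. The following description is well known (see \cite{BB14}, \cite{BJMR18}).

\begin{proposition}\label{decomposition}
Let $\Gamma$ be a scheme of length $\crk(G)$ apolar to $G\neq0$, with support $z_1,\dots,z_l$. There are nonzero $F_1,\dots,F_l\in P$ such that
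$$
G=\sum_{i=1}^l[z_i,F_i],\qquad \Gamma=\bigsqcup_{i=1}^l\Gamma(z_i,F_i).
$$
\end{proposition}
\begin{proof}
Let $\Gamma_i$ be the component of $\Gamma$ at $z_i$. The functional $G$ vanishes on $\bigcap_i(I_{\Gamma_i})_s$, so $G=\sum G_i$ with $G_i$ vanishing on $(I_{\Gamma_i})_s$. Thus $G_i$ is a functional on a subspace of the coordinate ring of $\Gamma_i$. Extending it to the whole ring gives $F_i$ with $G_i=[z_i,F_i]$ and $\Gamma(z_i,F_i)\subseteq\Gamma_i$. The union of the schemes $\Gamma(z_i,F_i)$ is apolar to $G$, so by minimality it equals $\Gamma$.
\end{proof}

If each $F_i$ varies in a variety $Z_i$ and the $z_i$ are arbitrary, the forms $\sum[z_i,F_i]$ fill a constructible set of dimension at most
\begin{equation}\label{count}
\sum_{i=1}^l\,(n+\dim Z_i).
\end{equation}
Therefore a lower bound for the generic cactus rank follows from an upper bound for the dimension of every family of polynomials of given length. This strategy was proposed by Bernardi, Jelisiejew, Macias Marques and Ranestad \cite{BJMR18}, who used it to compute the local cactus rank of a general cubic surface. We prove the required bounds in Section 2. The main results are Theorems \ref{main}, \ref{hilbert} and \ref{cubics}.

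\section{Families of dual polynomials and free monomials}

In this section we bound the dimension of a family of polynomials by the size of a set of monomials, and then we estimate this size. The two estimates that we need are Corollary \ref{gap} and Proposition \ref{explicit}.

Let $0\ne F\in P$, $I=\Ann(F)$ and $e=e(F)$. For $i,j\ge0$ let $r_{ij}=r_{ij}(F)$ be the rank of the pairing
$$
\M^i\times\M^j\longrightarrow K,\qquad (f,g)\longmapsto F(fg).
$$
Its left kernel is the ideal $L_{ij}=\M^i\cap(I:\M^j)$, and its right kernel is $L_{ji}$. Hence
$$
r_{ij}=r_{ji}=\dim_K\M^i/L_{ij},\qquad r_{00}=e.
$$
These numbers depend only on $I$. They are another way of recording Iarrobino's symmetric decomposition of the Hilbert function \cite{Iar94}.

The \emph{stratum} of $F$ is the set of polynomials with the same numbers $r_{ij}$. It is locally closed in $P_{<e}$, and there are finitely many strata of each length. The degree is constant on a stratum, because $r_{0j}\ne0$ exactly when $j\le\deg F$. We write $\phi(F)$ for the dimension at $F$ of its stratum. Linear changes of coordinates preserve $r_{ij}$ and $\phi(F)$, so \emph{we assume that the coordinates are general with respect to $F$}.

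For $0\ne f\in R$, let $\ini(f)$ be the leading monomial of the lowest degree form of $f$, in the lexicographic order with $x_n>\dots>x_1$. This is multiplicative, and the colength of an $\M$-primary ideal $Q$ is the number of monomials outside $\ini(Q)$. For a monomial $u$ put
$$
\nu(u)=\max\{\,j\ge0 : u\notin\ini(I:\M^j)\,\},
$$
with $\nu(u)=-1$ if $u\in\ini(I)$. Thus $u\in\ini(I:\M^j)$ if and only if $j>\nu(u)$.

\begin{lemma}\label{nu}
The function $\nu$ has the following properties.
\begin{enumerate}
\item[(i)] If $\nu(x_iu)\ge0$, then $\nu(u)\ge\nu(x_iu)+1$.
\item[(ii)] If $i<j$, then $\nu(x_iu)\ge\nu(x_ju)$.
\item[(iii)] For $i,j\ge 0$, exactly $r_{ij}$ monomials have $\deg u\ge i$ and $\nu(u)\ge j$. In particular, the number of monomials with $\deg u=i$ and $\nu(u)=j$ is symmetric in $i$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $x_i(I:\M^{j+1})\subseteq I:\M^j$. The ideal $\ini(I:\M^j)$ is the generic initial ideal of the ideal of lowest degree forms of $I:\M^j$. In characteristic zero it is strongly stable \cite[Theorems 15.20 and 15.23]{Eis95}, which is (ii). The monomials of $\ini(L_{ij})$ are those of $\ini(I:\M^j)$ of degree at least $i$. This gives the first claim of (iii), and the second follows from $r_{ij}=r_{ji}$.
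\end{proof}

\begin{definition}
A monomial $w$ is free if every factorization $w=uv$ into monomials, including the trivial ones, satisfies
$$
\nu(u)\ge\deg v\qquad\text{or}\qquad\nu(v)\ge\deg u.
$$
\end{definition}

The next result is a filtered version of the description of the tangent space to a catalecticant variety by the square of the apolar ideal \cite[Chapter 3]{IK99}.

\begin{proposition}\label{tangent}
The dimension $\phi(F)$ is at most the number of free monomials.
\end{proposition}
\begin{proof}
A tangent vector to the variety of bilinear forms of a fixed rank vanishes on the product of the left and right kernels. Hence a polynomial tangent at $F$ to its stratum vanishes, as a functional, on the ideal
$$
J=\sum_{i,j\ge0}L_{ij}L_{ji}\ \supseteq\ I^2 .
$$
So $\phi(F)\le\dim_KR/J$. Suppose that $w$ is not free. Then $w=uv$ with $\nu(u)<j=\deg v$ and $\nu(v)<i=\deg u$. This means that $u\in\ini(L_{ij})$ and $v\in\ini(L_{ji})$, and so $w\in\ini(J)$.
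\end{proof}

We shall use Macaulay's theorem in the following real form, due to Bj\"orner, Frankl and Stanley \cite{BFS87}. If a set of monomials of degree $j\ge1$ has $\binom{\xi+j}{j}$ elements, with $\xi\ge0$ real, then its members have at least $\binom{\xi+j-1}{j-1}$ divisors of degree $j-1$ in all. Homogenizing with one more variable and iterating, we get the next lemma.

\begin{lemma}\label{macaulay}
Let $k\ge 1$ and let $\cA$ be a set of $\binom{\xi+k}{k}$ monomials of degree at most $k$, closed under taking divisors, with $\xi\ge0$ real. For $j\ge k$, at most $\binom{\xi+j}{j}$ monomials of degree at most $j$ have all their divisors of degree at most $k$ in $\cA$.
\end{lemma}

\bigskip
Fix an integer $k\ge1$. All implied constants below depend only on $k$. Put
$$
b=\binom{n+k}{k},\qquad N=\binom{n+2k+1}{2k+1}.
$$
Then $e(n,2k+1)=2b$, $\dim_KP_{\le2k+1}=N$, and $N/(nb^2)$ has a positive limit as $n\to\infty$.

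Let $\cE$ be the set of monomials with $\nu(u)>k$. By Lemma \ref{nu}, it is closed under taking divisors and under lowering the indices of the variables. We split it by degree:
$$
\cA=\{u\in\cE:\deg u\le k\},\qquad \cB=\{u\in\cE:\deg u>k\}.
$$
Put $a=|\cA|$, $m=|\cB|=r_{k+1,k+1}$ and $\delta=b-a\ge0$. By Lemma \ref{nu}(iii), exactly $a$ monomials have $\deg u>k$ and $0\le\nu(u)\le k$. Consequently
\begin{equation}\label{budget}
e\ge2a+m,\qquad\text{and hence}\qquad\max\{e,\delta\}\ge b/2.
\end{equation}

The error term in the following estimate is proportional to $\delta$. This is what will allow us to obtain exact results from it.

\begin{proposition}\label{estimate}
If $e\le2b$, then
$$
\phi(F)\le N\Big(\frac{e}{2b}\Big)^2\Big(\frac ab\Big)^{1/k}+O\big(n^{k/(k+1)}\,e\,\delta\big).
$$
\end{proposition}
\begin{proof}
We count the free monomials $w$, dividing them into three classes.

\medskip\noindent
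\emph{Class 1: $w=uv$ with $\deg u\le k$ and $u\notin\cA$.}
There are $\delta$ choices for $u$. If $\deg v>k$, then $\nu(u)<\deg v$, so $\nu(v)\ge0$. This gives at most $e\delta$ monomials. If $\deg v\le k$, there are at most $b\delta$ monomials. There are also at most $be$ of them, because one of the two factors has $\nu\ge0$. By (\ref{budget}) we have $b\min\{e,\delta\}\le2e\delta$. So this class has at most $3e\delta$ elements.

If $a=0$, all free monomials are in Class 1 and we are done. Otherwise write $a=\binom{\xi+k}{k}$ with $0\le\xi\le n$. In the two remaining classes, every divisor of $w$ of degree at most $k$ lies in $\cA$.

\medskip\noindent
\emph{Class 2: $\deg w\le2k+1$.}
By Lemma \ref{macaulay}, this class has at most $\binom{\xi+2k+1}{2k+1}$ elements.

\medskip\noindent
\emph{Class 3: $\deg w\ge2k+2$.}
In every factorization $w=uv$, at least one factor lies in $\cE$. Indeed, a factor of degree at most $k$ lies in $\cA$, and if both degrees exceed $k$ we use that $w$ is free.

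We first discard some exceptional monomials. Let $\cD=\cB\cdot\cE$ be the set of products. Since $m\le2\delta$ by (\ref{budget}), we have $|\cD|\le2e\delta$. Let $h$ be the largest index with $x_h^{k+1}\in\cE$, or $h=0$ if there is none. All monomials of degree $k+1$ in $x_1,\dots,x_h$ lie in $\cE$. Hence $\binom{h+k}{k+1}\le2b$, and $h=O(n^{k/(k+1)})$. An element of $\cE$ has at most $e$ divisors, so an element of $\cD$ involves at most $2\log_2e=O(\log n)$ variables. Call $w$ \emph{exceptional} if $w\in\cD$, or if $w=x_iw'$ with $w'\in\cD$ and either $i\le h$ or $x_i\mid w'$. The number of exceptional monomials is $O(n^{k/(k+1)}e\delta)$.

Let $w$ be in Class 3 and not exceptional. A product of two elements of $\cE$ of total degree at least $2k+1$ belongs to $\cD$. Therefore
\begin{equation}\label{selfdual}
\text{in every factorization $w=uv$, exactly one factor lies in $\cE$.}
\end{equation}
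Call a divisor $v$ of $w$ \emph{minimal} if $v\notin\cE$ and all proper divisors of $v$ lie in $\cE$. Such a $v$ has degree at least $k+1$. Let $Y$ be the set of variables that occur in the minimal divisors of $w$. If $x_i$ divides a minimal divisor $v$, then
$$
w/x_i=(v/x_i)(w/v)\in\cD .
$$
Since $w$ is not exceptional, each $x_i\in Y$ has $i>h$ and occurs in $w$ with exponent one. So every minimal divisor is a product of at least $k+1$ distinct variables of $Y$.

We claim that $|Y|=2k+1$. If $|Y|\ge2k+2$, we can factor $w$ so that each factor contains $k+1$ variables of $Y$. One of the factors lies in $\cE$, and then $x_{h+1}^{k+1}\in\cE$, a contradiction. Next let $T\subseteq Y$ with $|T|\le k$, let $v_T$ be the product of the variables of $Y\setminus T$, and put $u_T=w/v_T$. No minimal divisor divides $u_T$, so $u_T\in\cE$. By (\ref{selfdual}) we get $v_T\notin\cE$, and so $|Y\setminus T|\ge k+1$. Taking $|T|=\min\{k,|Y|\}$ proves the claim.

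Each of the $\binom{2k+1}{k}$ subsets $T$ of size $k$ now gives a different factorization $w=u_Tv_T$. In it $u_T\in\cB$, and $v_T$ is a monomial of degree $k+1$ whose proper divisors lie in $\cA$. By Lemma \ref{macaulay}, the number of non-exceptional monomials in Class 3 is at most
$$
m\,\frac{\binom{\xi+k+1}{k+1}}{\binom{2k+1}{k}}
=\frac{m\,k!}{(2k+1)!}\prod_{i=1}^{k+1}(\xi+i)
\le\frac{m\,k!}{(2k+1)!}\prod_{i=k+1}^{2k+1}(\xi+i)
=\frac ma\binom{\xi+2k+1}{2k+1}.
$$

\medskip
We add up the three classes. With $\rho_i=(\xi+i)/(n+i)\le1$, Proposition \ref{tangent} gives
$$
\phi(F)\le(a+m)\,\frac Nb\prod_{i=k+1}^{2k+1}\rho_i+O\big(n^{k/(k+1)}e\delta\big).
$$
The $\rho_i$ are nondecreasing and $\rho_1\cdots\rho_k=a/b$. Hence $a/b\le\rho_1\le(a/b)^{1/k}$. For $i\le2k+1$ we have
$$
\rho_i-\rho_1=(1-\rho_1)\frac{i-1}{n+i}\le\frac{2k\delta}{bn}.
$$
So the product above is at most $(a/b)^{1+1/k}+O(\delta/(bn))$. Since $a+m\le e$ and $N=O(nb^2)$, the second term contributes $O(e\delta)$. Finally $a(a+m)\le a(e-a)\le e^2/4$ by (\ref{budget}), and the result follows.
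\end{proof}

\begin{corollary}\label{gap}
There are $n_0$ and $\eta>0$, depending only on $k$, with the following property. If $n\ge n_0$, $e(F)\le2b$, and $F$ is not compressed of socle degree $2k+1$, then
$$
n+\phi(F)\le\frac{e(F)}{2b}\,N-\eta\,n^{k+1}.
$$
\end{corollary}
\begin{proof}
If $\delta=0$, then (\ref{budget}) gives $e=2b$ and $r_{k+1,k+1}=0$. The second equality says that $\deg F\le2k+1$, and then (\ref{length}) shows that $F$ is compressed of socle degree $2k+1$. So $\delta\ge1$, and $e\delta\ge b/2$ by (\ref{budget}). Using $e\le2b$ and $(a/b)^{1/k}\le1-\delta/(kb)$ in Proposition \ref{estimate}, we obtain
$$
\frac e{2b}N-\phi(F)\ge e\delta\Big(\frac N{2kb^2}-O(n^{k/(k+1)})\Big).
$$
For large $n$ the right hand side is at least a positive constant times $n^{k+1}$. Since $k\ge1$, this absorbs the term $n$.
\end{proof}

\bigskip
For cubics we need an estimate without error term. It uses one particular factorization of each monomial, obtained by sorting its variables as in \cite[Chapter 14]{Stu96}. Let $p=p(F)$ be the number of variables with $\nu(x_i)\ge2$. By Lemma \ref{nu} these are $x_1,\dots,x_p$, and $p=r_{12}-r_{22}$ is constant on the stratum. Put
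$$
X(F)=n+\phi(F)-ne,\qquad
\chi(p)=\binom{p+3}{3}-p(2p+1)=1+\frac{p(p-1)(p-5)}6,
$$
$$
g(p,\lambda)=\max\Big\{1,\ \frac{(p-1)^2}4,\ \frac{(\lambda-7)^2}{16}\Big\}.
$$
The function $g$ is nondecreasing in both variables for $p\ge0$ and $\lambda\ge3$.

\begin{proposition}\label{explicit}
If $p\le1$, then $X(F)\le1$. If $p\ge2$, then $e\ge2p+2$ and
$$
X(F)\le\chi(p)+\sum_{\lambda=2p+3}^{e}g(p,\lambda).
$$
\end{proposition}
\begin{proof}
Let $w=x_iv$ be free, where $i$ is the largest index occurring in $w$, and suppose that $i>p$. We claim that $\nu(v)\ge1$. Otherwise $\deg v\le\nu(x_i)\le1$. If $v=1$ this contradicts Lemma \ref{nu}(i), and if $\deg v=1$ it contradicts Lemma \ref{nu}(ii). As $r_{01}=e-1$, there are at most $(n-p)(e-1)$ such monomials $w$. This settles the case $p=0$.

Let $p\ge1$ and use the previous notation with $k=1$. Then $a=p+1$ and $e\ge2p+2+m$. Let $H$ be the number of free monomials of degree at least $4$ in $x_1,\dots,x_p$. By Proposition \ref{tangent},
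\begin{equation}\label{H}
X(F)\le\binom{p+3}3+H-p(e-1)\le\chi(p)+H-pm.
\end{equation}
Let $\cV$ be the set of pairs $(v,t)$ with $t\ge4$, $\deg v=\lfloor t/2\rfloor$ and $\nu(v)\ge\lceil t/2\rceil$. By the symmetry in Lemma \ref{nu}(iii),
$$
|\cV|=\#\{v:2\le\deg v\le\nu(v)\}+\#\{v:2\le\deg v<\nu(v)\}=m.
$$
The monomials $v$ that occur involve only $x_1,\dots,x_p$.

Write a monomial counted by $H$ as $w=x_{i_1}\cdots x_{i_t}$ with $p\ge i_1\ge\dots\ge i_t$. Put $u=x_{i_1}x_{i_3}\cdots$ and $v=x_{i_2}x_{i_4}\cdots$. Then $v$ is obtained from $u$ by lowering indices, after deleting the last variable if $t$ is odd. By Lemma \ref{nu}, the inequality $\nu(u)\ge\deg v$ implies $\nu(v)\ge\deg u$. Since $w$ is free, $(v,t)\in\cV$.

List $\cV$ by increasing $t$ and, for equal $t$, by nondecreasing sum of the indices of $v$. Let $(v,t)$ be the $i$-th pair, and write $v=x_{v_1}\cdots x_{v_j}$ with $v_1\ge\dots\ge v_j$. It arises from at most $\pi_i=(p-v_1+1)q$ monomials $w$, where $q$ is the number of possible sequences $c=(i_3,i_5,\dots)$. These are the sequences with $v_r\ge c_r\ge v_{r+1}$ for $r<j$, followed, if $t$ is odd, by a last entry with $v_j\ge c_j\ge1$.

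If $v_2=1$, then $q=v_1$ and $\pi_i-p\le(p+1)^2/4-p=(p-1)^2/4$. For $p=1$ this is the only case, and (\ref{H}) gives $X(F)\le\chi(1)=1$.

Suppose that $v_2\ge2$, and write $x_c=\prod_rx_{c_r}$. To each sequence $c$ we attach two pairs:
$$
\begin{array}{lll}
(x_c,t), & (x_c,t-1) & \text{if $t$ is odd,}\\
(x_cx_{v_j},t), & (x_c,t-1) & \text{if $t\ge6$ is even,}\\
(x_cx_{v_2},4), & (x_cx_1,4) & \text{if $t=4$.}
\end{array}
$$
These $2q$ pairs are distinct, and they differ from $(x_1^2,4)$ because $c_1\ge2$. By Lemma \ref{nu} all $2q+1$ pairs lie in $\cV$, and none of them comes after $(v,t)$ in the list. Hence $q\le(i-1)/2$. As $v_1\ge2$, we get
$$
\pi_i-p\le\frac{(p-1)(i-3)}2\le\frac{(2p+i-5)^2}{16}.
$$
In both cases $\pi_i-p\le g(p,2p+2+i)$. We conclude by summing over $1\le i\le m$ in (\ref{H}).
\end{proof}

\section{Extremal properties of compressed Gorenstein algebras}

Let $s=2k+1\ge3$. We keep the notation $b=\binom{n+k}k$ and $N=\binom{n+s}{s}$, and we take $n_0$ and $\eta$ from Corollary \ref{gap}. Notice that $N$ is also the dimension of the space of forms of degree $s$ in $n+1$ variables. Let $Z_1,\dots,Z_l$ be strata of total length at most $2b$, none of which is the stratum of compressed polynomials of socle degree $s$. For $n\ge n_0$, Corollary \ref{gap} gives
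\begin{equation}\label{sum}
\sum_{i=1}^l\,(n+\dim Z_i)\le N-\eta\,n^{k+1}.
\end{equation}

\begin{theorem}\label{main}
Let $s=2k+1\ge3$ and $n\ge n_0$. Outside a closed set of codimension at least $\eta\,n^{k+1}$, every form $G$ of degree $s$ in $n+1$ variables has
$$
\crk(G)=2\binom{n+k}{k}.
$$
For such $G$, the apolar schemes of this length are exactly the schemes $\Gamma_z(G)$ with $z\in\mathbb P^n$. Each of them is the spectrum of a compressed Gorenstein algebra of socle degree $s$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the closure of the set consisting of $0$ and all forms $\sum[z_i,F_i]$ with $F_i\in Z_i$, for all lists of strata as in (\ref{sum}). There are finitely many such lists. By (\ref{count}), $\dim\Sigma\le N-\eta\,n^{k+1}$.

Let $G\notin\Sigma$ and let $\Gamma$ be a shortest scheme apolar to $G$. By (\ref{upper}) its length is at most $2b$. In the decomposition of Proposition \ref{decomposition}, some $F_i$ must be compressed of socle degree $s$, since $G\notin\Sigma$. This $F_i$ already has length $2b$, so $l=1$ and $\crk(G)=2b$. Moreover $\deg F_1=s$ and $G=[z_1,F_1]$, so $\Gamma=\Gamma_{z_1}(G)$. Conversely, every $\Gamma_z(G)$ is apolar to $G$ and has length at most $2b$, so it is a shortest apolar scheme.
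\end{proof}

Let $\mathcal H$ be the Gorenstein locus of the Hilbert scheme of $2b$ points in $\mathbb A^n$. Let $\mathcal C\subseteq\mathcal H$ be the set of translates of the schemes $\Spec A_F$ with $F$ compressed of socle degree $s$.

\begin{theorem}\label{hilbert}
Let $s=2k+1\ge3$ and $n\ge n_0$. Then
$$
\dim\mathcal H=\dim\mathcal C=\binom{n+s}{s}+n-2\binom{n+k}{k},
\qquad
\dim(\mathcal H\setminus\mathcal C)\le\dim\mathcal C-\eta\,n^{k+1}.
$$
The closure of $\mathcal C$ is the only irreducible component of $\mathcal H$ of maximal dimension.
\end{theorem}
\begin{proof}
Let $Z_1,\dots,Z_l$ be strata of total length $2b$. Since the length is constant on each stratum, the rule $(z_i,F_i)_i\mapsto\bigsqcup_i\Gamma(z_i,F_i)$ defines a morphism to $\mathcal H$ on the open subset of $\prod_i(\mathbb A^n\times Z_i)$ where the points are distinct. The images of these finitely many morphisms cover $\mathcal H$. The polynomials with the same annihilator as $F_i$ form a dense open subset of $R\circ F_i$, and they all lie in $Z_i$. So every nonempty fibre has dimension $2b$.

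The compressed polynomials of socle degree $s$ form a dense open subset of $P_{\le s}$. Hence $\mathcal C$ is irreducible of dimension $N+n-2b$. By (\ref{sum}), all the other images have dimension at most $N-2b-\eta\,n^{k+1}$.
\end{proof}

Proposition \ref{estimate} also gives the dimension of the smaller cactus varieties, with an error of lower order than $N$.

\begin{corollary}
Let $s=2k+1\ge3$ and $2\le e\le2b$. The closure of the set of forms of degree $s$ in $n+1$ variables with cactus rank at most $e$ has dimension
$$
N\Big(\big(e/2b\big)^{2+1/k}+O\big(n^{-1/(k+1)}\big)\Big).
$$
\end{corollary}
\begin{proof}
A polynomial of length $e_i\le 2b$ has $a\le e_i/2$ and $\delta\le b$. By Proposition \ref{estimate}, a stratum $Z_i$ of this length satisfies
$$
n+\dim Z_i\le N(e_i/2b)^{2+1/k}+O(n^{k/(k+1)}e_ib).
$$
Summing over a list with $\sum e_i\le e$ gives the upper bound, by Proposition \ref{decomposition} and (\ref{count}). For the lower bound, let $n'$ be the largest integer with $2\binom{n'+k}k\le e$. Then $n'=n(e/2b)^{1/k}+O(1)$. By (\ref{upper}), the forms in $y_0,\dots,y_{n'}$ have cactus rank at most $e$, and they form a space of dimension $N(e/2b)^{2+1/k}+O(n^{2k})$.
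\end{proof}

For cubics we can compute the generic cactus rank with no assumption on $n$.

\begin{theorem}\label{cubics}
A general cubic form in $n+1$ variables has cactus rank $2n+2$ if $n\ge8$. For $n=1,\dots,7$ its cactus rank equals its Waring rank, which is $2,4,5,8,10,12,15$ respectively.
\end{theorem}
\begin{proof}
Let $n\ge8$. Take nonzero polynomials $F_1,\dots,F_l$ of lengths $e_i$ with $\sum e_i\le2n+1$. By (\ref{upper}), Proposition \ref{decomposition} and (\ref{count}), it is enough to prove that $\sum(n+\phi(F_i))<\binom{n+3}3$. Since $\binom{n+3}3=\chi(n)+n(2n+1)$, this follows from
\begin{equation}\label{goal}
\sum_{i=1}^lX(F_i)<\chi(n),
\end{equation}
which we now prove. Put $p_i=p(F_i)$, and assume that $p=p_1$ is the largest of these numbers. If $p\le1$, Proposition \ref{explicit} bounds the sum by $l\le2n+1<\chi(n)$.

Let $p\ge2$. Then $2p+2\le e_1$, so $p\le n-1$. For $i\ge2$ put $E_i=e_1+\dots+e_{i-1}\ge6$. We claim that
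$$
X(F_i)\le\sum_{\lambda=E_i+1}^{E_i+e_i}g(p,\lambda).
$$
This is clear if $p_i\le1$. If $p_i\ge2$, then
$$
\chi(p_i)\le(2p_i+2)\max\{1,(p_i-1)^2/4\},
$$
so the first $2p_i+2$ terms of the sum account for $\chi(p_i)$. The remaining terms dominate those in Proposition \ref{explicit}, because $g$ is nondecreasing. This proves the claim, and therefore
$$
\sum_{i=1}^lX(F_i)\le B(p,n):=\chi(p)+\sum_{\lambda=2p+3}^{2n+1}g(p,\lambda).
$$

We show that $B(p,n)<\chi(n)$ for $2\le p\le n-1$, by induction on $n$. For $n=8$ we have $16\chi(8)=464$ and
$$
\begin{array}{c|cccccc}
p&2&3&4&5&6&7\\ \hline
16\,B(p,8)&435&387&386&389&396&384
\end{array}
$$
Let $n\ge9$, and note that $\chi(n)-\chi(n-1)=(n-1)(n-4)/2$. If $p\le n-2$, then
$$
B(p,n)-B(p,n-1)=g(p,2n)+g(p,2n+1)\le\frac{(n-3)^2}2\le\frac{(n-1)(n-4)}2 .
$$
If $p=n-1$, then $B(p,n)=\chi(n-1)+(n-2)^2/4<\chi(n)$. This proves (\ref{goal}).

Now let $n\le7$. The listed Waring ranks are given by \cite{AH95}. Suppose that a general cubic has smaller cactus rank. A shortest apolar scheme is then Gorenstein of length at most $14$. It is not smoothable, because a form apolar to a smoothable scheme of length $e$ is a limit of forms of Waring rank at most $e$ (see \cite[Section 2]{BB14}). Casnati, Jelisiejew and Notari \cite{CJN15} proved that a Gorenstein algebra of length at most $14$ is either smoothable or local with Hilbert function $\{1,6,6,1\}$. So $n=7$, and the scheme is $\Gamma(z,F)$ with $e(F)=14$ and $p(F)=6$. Proposition \ref{explicit} gives $n+\phi(F)\le98+\chi(6)=104$. This is less than $120=\binom{10}3$, contradicting (\ref{count}).
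\end{proof}

For cubics, the shortest apolar schemes in Theorem \ref{main} have Hilbert function $\{1,n,n,1\}$. By the theorem of Elias and Rossi \cite{ER12}, they are therefore all canonically graded.

\medskip
Some assumption on $n$ is necessary in Theorem \ref{main}.

\begin{example}
By \cite{AH95}, a general quintic in five variables has Waring rank $26$, whereas $e(4,5)=30$. Likewise a general cubic in eight variables has Waring rank $15$, whereas $e(7,3)=16$. So the bound $n\ge8$ in Theorem \ref{cubics} is sharp.
\end{example}

The parity of $s$ is essential in Theorem \ref{hilbert}. In even socle degree one can split off a point, in the spirit of the ray families of \cite{CJN15}. This applies in particular to the algebras of socle degree $4$ studied in \cite{ER15}.

\begin{example}\label{even}
Let $s=2k\ge2$, let $n\ge1$ be arbitrary, and let $F$ be a general polynomial of degree $s$. The bilinear form $C(f,g)=F(fg)$ on the space $R_k$ of forms of degree $k$ is nondegenerate. Let $\varepsilon\in R_k^*$ be evaluation at $(1,0,\dots,0)$. We have $C^{-1}(\varepsilon,\varepsilon)\ne0$. Indeed, this condition is open, and it holds for a sum of sufficiently many $s$-th powers of general rational linear forms, because $C$ is then positive definite. Put $\gamma=C^{-1}(\varepsilon,\varepsilon)^{-1}$, so that $C-\gamma\,\varepsilon\otimes\varepsilon$ is degenerate. For $\tau\ne0$ let
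$$
F_\tau=F-\gamma\sum_{j=0}^{s}\tau^{j-s}\,\frac{y_1^j}{j!}.
$$
Then $r_{kk}(F_\tau)<\dim_KR_k$, and so
$$
e(F_\tau)\le r_{kk}(F_\tau)+2\dim_KR/\M^k\le e(n,s)-1.
$$
Consider the functional
$$
\Lambda_\tau(f)=F_\tau(f)+\gamma\,\tau^{-s}f(\tau,0,\dots,0)
$$
on $K[x_1,\dots,x_n]$. Its values are polynomials in $\tau$, and $\Lambda_0=F$. For $\tau\ne0$, the kernel of the pairing $\Lambda_\tau(fg)$ contains the ideal of
$$
\Gamma_\tau=\Spec A_{F_\tau}\sqcup\{(\tau,0,\dots,0)\},
$$
a scheme of length at most $e(n,s)$. At $\tau=0$ the pairing has rank $e(n,s)$. By semicontinuity its rank is constant near $0$. The kernels therefore define a flat family with general member $\Gamma_\tau$ and special member $\Spec A_F$.

Thus a general compressed Gorenstein algebra of even socle degree is a limit of disconnected schemes. It follows that these algebras are not dense in any component of the Hilbert scheme.
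\end{example}

\begin{remark}
Two questions remain open. For odd $s\ge5$ the proof gives an effective but large value of $n_0$, and we do not know the least $n$ for which the generic cactus rank equals $e(n,s)$. For even $s=2k\ge4$, the generic cactus rank lies between the catalecticant bound $\binom{n+k}k$ and $e(n,s)=\binom{n+k}k+\binom{n+k-1}{k-1}$. The count (\ref{count}) cannot decide between these values for large $n$. Indeed, compressed algebras of socle degree $s+1$ in fewer variables give families of length at most $\binom{n+k}k$ whose dimension has order $n^{s+1}$.
\end{remark}

\end{document}
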